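\documentclass[a4paper,11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\VP}{\mathrm{VP}}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\cov}{cov}

\title{Exponential Lower Bounds for Multilinear Circuits\\ with Structured Scopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
No explicit polynomial is known to require syntactically multilinear circuits of exponential size. We prove exponential lower bounds, over every field and for every depth, under weak assumptions on the \emph{scopes} of the circuit, that is, on the sets of variables underlying its gates. The bounds hold for the $n\times n$ determinant and permanent, and for an $n$-variate polynomial in $\VP$ built from a constant-degree expander.

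First, if the scopes form a set system of VC dimension at most $d\le\frac15\log_2 n$, then the size is $2^{\Omega(n/5^d)}$. Hence \emph{every} proper hereditary restriction on the scopes forces size $2^{\Omega(n)}$.

Second, if every scope is a union of at most $k$ intervals in some order of the variables, then the size is $2^{\Omega(n/(k\sqrt{\log n}))}$. The case $k=1$ corresponds to non-commutative circuits, for which exponential bounds were obtained very recently. For an $n$-variate polynomial the case $k=\lceil n/2\rceil$ is no restriction at all, and our bound remains exponential up to $k=n^{1-\epsilon}$.

Both results come from one inequality, valid for all multilinear circuits, between the size and a geometric parameter of the scopes that we call their margin. Its proof combines OpenAI's Euclidean pricing theorem for tensors with vector-valued flows in expanders. The problem for unrestricted scopes remains open.
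\end{abstract}

\section{Introduction}\label{sec:intro}

How large must an arithmetic circuit be if it only ever multiplies polynomials in disjoint sets of variables? Such circuits are called syntactically multilinear. Raz \cite{Raz09} showed that multilinear \emph{formulas} for the determinant and the permanent have size $n^{\Omega(\log n)}$. For circuits the best bound was nearly quadratic \cite{RSY08,AKV20} until November 2026, when Anthropic and OpenAI proved super-polynomial bounds, of up to $n^{\Omega(\log n/(\log\log n)^2)}$, even for general circuits (see the account in \cite{Raz26}). An \emph{exponential} lower bound is not known for multilinear circuits, nor even for multilinear formulas. Over $\F_2$ this is essentially Jukna's problem on read-once parity branching programs \cite[Research Problem 16.14]{Juk12}, as explained by Volk \cite{Vol26}.

Exponential bounds are known for small depth \cite{RY09}. At large depth they are known when the circuit is restricted in the sets of variables, or \emph{scopes}, on which its gates may depend. Nisan's method \cite{Nis91} handles scopes that are prefixes of one order. It has been extended to sums of ordered branching programs \cite{CKSS26}, to sums of branching programs whose scopes are intervals \cite{FLSY26}, and to sums of tree tensor networks \cite{ZRL26}. \emph{Circuits} whose scopes are intervals \cite{HWY11,AR16} resisted much longer. They are closely tied to non-commutative circuits, and over a suitable field they efficiently compute a polynomial of full rank across every equipartition \cite{RY08}, so the usual rank argument fails for them. Exponential non-commutative bounds have just been derived from OpenAI's Euclidean pricing theorem by Raz \cite{Raz26} and, as reported there, independently by Liu and by Sra.

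Each of these arguments is fitted to variables arranged along a line or a tree. Many natural circuits do not have this form. The sum-product networks of Poon and Domingos \cite{PD11} have a gate for each rectangle in an image, and the chart parser of a multiple context-free grammar has gates for tuples of intervals. This raises our first question: which restrictions on the scopes imply an exponential lower bound? We show that all proper hereditary restrictions do, and that the bound is then $2^{\Omega(n)}$.

Our second question is quantitative. Fix an order of $n$ variables, and allow each scope to consist of $k$ intervals. As $k$ grows from $1$ to $\lceil n/2\rceil$, the model passes from interval circuits to all multilinear circuits. How far along this scale can one prove an exponential bound? We reach $k=n^{1-\epsilon}$ for every $\epsilon>0$.

We do not settle the unrestricted problem. Remark~\ref{rem:limit} shows where the method stops.

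\subsection*{Details of Our Results}

From now on, ``multilinear circuit'' means a syntactically multilinear circuit with a scope assigned to each gate (Definition~\ref{def:circuit}). Logarithms are to base two. Fix an explicit family of constant-degree expanders. For its member $G$ on the vertex set $[n]$, with adjacency matrix $M_G$, put
\[
\Det_G=\det\big(\diag(x_1,\ldots,x_n)+M_G\big),\qquad
\Per_G=\per\big(\diag(x_1,\ldots,x_n)+M_G\big).
\]
Both are multilinear polynomials in $n$ variables, and $\Det_G$ is in $\VP$. We write $\det_n$ and $\per_n$ for the determinant and permanent of the $n\times n$ matrix of variables. All results hold over every field, for all sufficiently large $n$, with implied constants that do not depend on the field.

\begin{theorem}\label{thm:vc}
Let $1\le d\le\frac15\log n$ be an integer. A multilinear circuit for $\Det_G$, $\Per_G$, $\det_n$ or $\per_n$ whose scopes have VC dimension at most $d$ has size $2^{\Omega(n/5^d)}$.
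\end{theorem}

The bound exceeds $2^{\sqrt n}$ throughout this range. For comparison, the scopes of any circuit of size $s$ have VC dimension at most $\log s$.

Call a class of finite set systems \emph{hereditary} if it is closed under renaming points, deleting sets, and taking traces on a subset of the points. Call it \emph{proper} if it omits some set system. Examples are generated by chains, laminar families, intervals, rectangles in a grid, and unions of a bounded number of such sets.

\begin{corollary}\label{cor:hereditary}
Fix a proper hereditary class $\mathcal C$. A multilinear circuit for $\Det_G$, $\Per_G$, $\det_n$ or $\per_n$ whose family of scopes belongs to $\mathcal C$ has size $2^{\Omega(n)}$.
\end{corollary}

For classes that contain the interval systems this is optimal up to the constant in the exponent. Indeed, expansion along rows computes all four polynomials in size $O(n2^n)$ with interval scopes. For $\Det_G$ and $\Per_G$ the exponent is linear in the number of variables.

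\begin{theorem}\label{thm:intervals}
Suppose that a multilinear circuit computes $\Det_G$, $\Per_G$, $\det_n$ or $\per_n$, and that in some order of the variables each scope is a union of at most $k$ intervals. Then its size is $2^{\Omega(n/(k\sqrt{\log n}))}$. If $k\le\sqrt n/\log n$, then its size is $2^{\Omega(n/\sqrt k)}$.
\end{theorem}

As far as we know, no exponential bound had been proved for either of these two classes in general. Our results are incomparable with the bounds for sums in \cite{CKSS26,FLSY26,ZRL26}, where the summands are weaker but exponentially many orders are allowed. Section~\ref{sec:final} gives consequences for read-once parity branching programs, and for non-commutative circuits in an arbitrary order of the variables.

Both theorems are deduced from a statement about all multilinear circuits. Call $A\subseteq[n]$ \emph{balanced} if $n/4\le|A|\le3n/4$.

\begin{definition}\label{def:margin}
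The \emph{margin} of a nonempty family $\cA$ of subsets of $[n]$ is
\[
\gamma(\cA)=\max_{z_1,\ldots,z_n}\ \min_{A\in\cA}\ \frac1n\Big\|\sum_{i=1}^n\Big(\one_A(i)-\frac{|A|}{n}\Big)z_i\Big\|,
\]
where $z_1,\ldots,z_n$ range over the unit ball of a Euclidean space.
\end{definition}

The space may be taken to be $\R^n$, and always $\gamma(\cA)\le1/2$. A large margin means that the variables can be placed so that every member of $\cA$ has its centre of mass far from that of $[n]$.

\begin{theorem}[Margin--Size Trade-off]\label{thm:margin}
There is a constant $c>0$ with the following property. Suppose a multilinear circuit of size $s$ computes $\Det_G$ or $\Per_G$, and let its balanced scopes form a family of $m$ sets with margin $\gamma$. Then
\[
\log s\ge c\gamma n\qquad\text{or}\qquad\log(2m)\ge\frac{c\gamma^2n}{\sqrt{\log n}}.
\]
In either case, $\log(2s)\ge c\gamma^2n/\sqrt{\log n}$.
\end{theorem}

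We outline the proof. The circuit writes its output as a sum of products, each across a balanced scope, plus a term of low degree. The scopes vary from term to term, so one test has to work against all of them. The pricing theorem assigns a price to a tensor whose indices are placed at points of a Euclidean space. Take a tensor product of $2\times2$ identity matrices, called wires, and put the two ends of each wire at antipodal unit vectors. Its price is the number of indices. A tensor of low rank across $A$ is cheaper than this whenever the vectors of the indices in $A$ have a long sum. The antipodal placement and this estimate come from OpenAI's work, and are also used in \cite{Raz26,ZRL26}.

In \cite{Raz26} the wires are part of the definition of the polynomial, and they are placed around a circle to suit intervals. We choose both the wires and their directions after seeing the circuit. Any induced matching of $G$ can serve as the set of wires. The main step is the following.

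\begin{lemma}[Informal]
Given a family of margin $\gamma$ that is not too large, there are one induced matching of $G$ and one antipodal placement of its vertices for which every set in the family has a vector sum of length $\Omega(\gamma n)$.
\end{lemma}

To prove it we route the vectors $z_i$ through $G$ as a flow, and then sample a matching that keeps a constant fraction of the flow across every scope. Two techniques here appear in the monotone lower bounds of Chattopadhyay, Datta, Ghosal and Mukhopadhyay \cite{CDGM21}: using a determinantal polynomial of an expander to make the exponent linear, and embedding a hard instance at random so that each balanced partition is likely to split it well.

\subsection*{Organization.}
Section~\ref{sec:prelim} fixes the model and states the results that we quote. Section~\ref{sec:tradeoff} proves Theorem~\ref{thm:margin}, apart from the construction of the matching, which occupies Section~\ref{sec:matching}. Section~\ref{sec:margin} bounds the margin of structured families. Section~\ref{sec:final} completes the proofs and derives the consequences. Section~\ref{sec:open} lists what is left open.

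\section{Preliminaries}\label{sec:prelim}

\subsubsection*{Notation}
We write $[n]=\{1,\ldots,n\}$, $\bar A=[n]\setminus A$, and $x_A$ for the variables $x_i$ with $i\in A$. Norms are Euclidean. A multilinear polynomial in $x_U$ is identified with its coefficient tensor in $(\F^2)^{\otimes U}$. The zero polynomial has degree $-\infty$.

\subsubsection*{Multilinear Circuits}
Circuits have input gates labelled by variables or field elements, and sum and product gates of fan-in two. The size is the number of gates, and $f_v$ is the polynomial computed at the gate $v$.

\begin{definition}\label{def:circuit}
A \emph{multilinear circuit} in $x_1,\ldots,x_n$ is a circuit together with a set $S(v)\subseteq[n]$, the \emph{scope} of $v$, for each gate $v$, such that:
\begin{enumerate}
\item if $v$ is labelled by $x_i$, then $i\in S(v)$;
\item if $u$ is a child of $v$, then $S(u)\subseteq S(v)$;
\item the two children of a product gate have disjoint scopes.
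\end{enumerate}
\end{definition}

Thus $f_v$ is multilinear in $x_{S(v)}$. In a syntactically multilinear circuit one may take $S(v)$ to be the set of variables below $v$. Allowing larger sets only widens the classes covered by our theorems.

\subsubsection*{Structure of Multilinear Circuits}
Decompositions of the following kind are standard \cite{RSY08,HWY11}. We include the proof because we need the partitions to be scopes of the given circuit.

\begin{lemma}\label{lem:structure}
Let $n\ge2$, and let a multilinear circuit of size $s$ in $n$ variables compute a polynomial $f$ of degree $n$. Let $\cA$ be its family of balanced scopes. Then
\[
f=\sum_{A\in\cA}f_A+q,
\]
where $\deg q<3n/4$ and each $f_A$ is a sum of at most $s$ products $g(x_A)\,g'(x_{\bar A})$ of multilinear polynomials. In particular, $\cA$ is nonempty.
\end{lemma}

\begin{proof}
Call a gate small, balanced or large according as its scope has size below $n/4$, in $[n/4,3n/4]$, or above $3n/4$. We show by induction that every large gate $v$ satisfies
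\begin{equation}\label{eq:induction}
f_v=\sum_a f_a\,g_{v,a}+q_v,\qquad\deg q_v<|S(v)|-n/4,
\end{equation}
where $a$ runs over the balanced gates with $S(a)\subseteq S(v)$, and $g_{v,a}$ is multilinear in $x_{S(v)\setminus S(a)}$. Since $|S(v)|-n/4>n/2$, any polynomial of degree at most $n/2$ may be put into $q_v$. This covers input gates.

Let $v$ be a sum gate. A large child has the required form by induction, a balanced child $a$ contributes $f_a\cdot1$, and a small child goes into $q_v$.

Let $v$ be a product gate with children $u,u'$, where $|S(u)|\ge|S(u')|$. If $u$ is large, multiply its decomposition by $f_{u'}$. This gives \eqref{eq:induction}, because $S(u')$ lies in $S(v)\setminus S(u)$. If $u$ is balanced, take $g_{v,u}=f_{u'}$. If $u$ is small, then $\deg f_v<n/2$.

The output gate has scope $[n]$. Apply \eqref{eq:induction} to it and group the terms by $S(a)$.
\end{proof}

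\subsubsection*{Expanders and Induced Matchings}
Throughout, $G=([n],E)$ is a simple graph of maximum degree at most $\Delta$ in which every $B\subseteq[n]$ has at least $h\min(|B|,|\bar B|)$ edges leaving it. Here $\Delta\ge3$ and $0<h\le\Delta$ are constants. Explicit graphs of this kind exist for all large $n$ \cite{Alo21}.

A matching $M\subseteq E$ with vertex set $U$ is \emph{induced} if $G$ has no other edge inside $U$. For a multilinear polynomial $f$, regarded as a polynomial in $x_{\bar U}$ with coefficients in $\F[x_U]$, let $[f]_U$ be the coefficient of $\prod_{i\notin U}x_i$. Taking the coefficient of a diagonal variable deletes its row and column. So for an induced matching,
\begin{equation}\label{eq:wires}
[\Det_G]_U=\prod_{uv\in M}(x_ux_v-1),\qquad[\Per_G]_U=\prod_{uv\in M}(x_ux_v+1).
\end{equation}

\subsubsection*{Euclidean Prices}
A \emph{placement} $y$ of a tensor assigns a point of $\R^r$, called a \emph{site}, to each of its indices. Several indices may share a site, and the \emph{factor} at a site is the tensor product of their spaces. The \emph{mean width} of a finite nonempty set $Y\subseteq\R^r$ is
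\[
\delta(Y)=\sqrt{2\pi}\;\E\max_{p\in Y}\langle g,p\rangle,
\]
where $g$ is a standard Gaussian vector. The expected maximum of $n$ standard Gaussians, independent or not, is at most $\sqrt{2\ln n}$. Hence
\begin{equation}\label{eq:width}
\delta(Y)\le3\sqrt{\log n}\qquad\text{if $Y$ consists of at most $n$ unit vectors.}
\end{equation}

The next theorem is the one deep result that we use. It is due to OpenAI \cite{OAI26}, and we quote it from \cite[Definition 4.6, Theorems 1 and 2]{Raz26}.

\begin{theorem}[Euclidean Pricing]\label{thm:price}
For every field $\F$ and every $r\ge1$ there is a function $H(T;y)\in\{-\infty\}\cup\R_{\ge0}$, of a tensor $T$ over $\F$ and a placement $y$ in $\R^r$, with the following properties.
\begin{enumerate}
\item For tensors on disjoint sets of indices, $H(T\otimes T';y\cup y')=H(T;y)+H(T';y')$.
\item Applying a linear map to the factor at each site does not increase $H$. A site whose factor is $\F$ may be omitted.
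\item The $\ell\times\ell$ identity matrix, with its indices at distinct sites $p$ and $p'$, has price $\|p-p'\|\log\ell$. We call it a \emph{wire} of dimension $\ell$.
\item If $T_1,\ldots,T_m$ have the same format and the same placement $y$, with set of sites $Y$, then
\[
H\Big(\sum_{j=1}^mT_j;y\Big)\le\max_jH(T_j;y)+\delta(Y)\log m.
\]
\end{enumerate}
\end{theorem}

\subsubsection*{VC Dimension and Concentration}
The \emph{trace} of a family $\cA$ on a set $B$ is $\{A\cap B:A\in\cA\}$. The \emph{VC dimension} of $\cA$ is the largest size of a set on which the trace is the whole power set. If it is at most $d\ge1$, then by the Sauer--Shelah lemma \cite{Sau72,She72} the trace on any $t\ge d$ points has at most $\sum_{i\le d}\binom ti\le(et/d)^d$ members.

McDiarmid's inequality \cite{McD89} says that if $Z$ is a function of $N$ independent random variables, and changing one of them changes $Z$ by at most $L$, then $\Pr[Z\le\E Z-\lambda]\le\exp(-2\lambda^2/(NL^2))$ for all $\lambda>0$.

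\section{Margin Implies Size Lower Bounds}\label{sec:tradeoff}

This section proves Theorem~\ref{thm:margin} from two lemmas. The first supplies the wires and their placement, and the second bounds the price of one summand.

\begin{lemma}\label{lem:matching}
Let $\cA$ be a family of $m$ subsets of $[n]$ with margin $\gamma>0$, and put $\beta=h\gamma/(64\Delta^2)$. Suppose that $\log(2m)\le\beta^2n/\Delta^5$. Then there are an induced matching $M$ of $G$, with vertex set $U$ of size at most $n/4$, and unit vectors $y_i\in\R^{n+1}$ for $i\in U$, such that $y_u=-y_v$ for all $uv\in M$ and
\[
\Big\|\sum_{i\in A\cap U}y_i\Big\|\ge\beta n\qquad\text{for every }A\in\cA.
\]
\end{lemma}

\begin{lemma}\label{lem:product}
Let $y_i$, $i\in U$, be unit vectors with sum zero. Let $B\subseteq U$ and $\Phi=\|\sum_{i\in B}y_i\|>0$. If $T\in(\F^2)^{\otimes U}$ has rank at most $s$ across the partition $(B,U\setminus B)$, then for every $0<\tau<1$,
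\[
H(T;y)\le|U|+\frac{\tau^2|U|}{2}-2\tau(\Phi-\log s).
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:margin}]
Take $c=h^2/(2^{12}\Delta^9)$. Let $f$ be the polynomial computed, and let $\cA$ be the family of balanced scopes. Suppose that both alternatives fail. Then $\gamma>0$, and with $\beta$ as in Lemma~\ref{lem:matching},
\begin{equation}\label{eq:assume}
\log s\le\frac{\beta n}{2},\qquad\log(2m)\le\frac{\beta^2n}{\Delta^5\sqrt{\log n}}.
\end{equation}
Lemma~\ref{lem:matching} therefore applies. Fix $M$, $U$ and $y$ as given there, and let $T=[f]_U$.

By \eqref{eq:wires}, $T$ is a tensor product of invertible $2\times2$ matrices, one for each edge of $M$. Local changes of basis turn them into wires of dimension two, each joining a pair of antipodal unit vectors. Items 1--3 of Theorem~\ref{thm:price} give
\begin{equation}\label{eq:exact}
H(T;y)=2|M|=|U|.
\end{equation}

Now write $f=\sum_{A\in\cA}f_A+q$ by Lemma~\ref{lem:structure}. Since $|\bar U|\ge3n/4>\deg q$, we have $[q]_U=0$. Hence $T=\sum_{A\in\cA}T_A$, where $T_A=[f_A]_U$. Extracting the coefficient turns a product $g(x_A)g'(x_{\bar A})$ into a polynomial in $x_{A\cap U}$ times a polynomial in $x_{U\setminus A}$. So $T_A$ has rank at most $s$ across $(A\cap U,U\setminus A)$.

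Apply Lemma~\ref{lem:product} with $B=A\cap U$ and $\tau=4\beta<1$. We have $\Phi\ge\beta n$ and $|U|\le n/4$, so by \eqref{eq:assume},
\[
H(T_A;y)\le|U|+2\beta^2n-4\beta^2n=|U|-2\beta^2n\qquad\text{for every }A\in\cA.
\]
The placement $y$ is the same for all the summands. Item 4 of Theorem~\ref{thm:price}, with \eqref{eq:width} and \eqref{eq:assume}, gives
\[
H(T;y)\le|U|-2\beta^2n+3\sqrt{\log n}\,\log m\le|U|-2\beta^2n+\frac{3\beta^2n}{\Delta^5}<|U|.
\]
This contradicts \eqref{eq:exact}. The last assertion of the theorem follows from $m\le s$ and $\gamma\le1$.
\end{proof}

We now prove Lemma~\ref{lem:product}. The network of wires is the one in \cite[Lemma 5.2]{Raz26}, where it is credited to OpenAI.

\begin{proof}[Proof of Lemma~\ref{lem:product}]
Let $\xi=\Phi^{-1}\sum_{i\in B}y_i$, a unit vector. Introduce the sites $p=\tau\xi$ and $-p$. They differ from each other and from every $y_i$. Let $W$ be the tensor product of the following wires: one of dimension $s$ from $p$ to $-p$; one of dimension two from $p$ to $y_i$ for each $i\in B$; and one of dimension two from $-p$ to $y_i$ for each $i\in U\setminus B$.

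Write $T=\sum_{j=1}^sg_j\otimes g'_j$ across the partition. At $p$, apply the linear functional that sends the basis vector indexed by $(j,a)\in[s]\times\{0,1\}^B$ to the entry $g_j(a)$. At $-p$, do the same with $g'_j$. This turns $W$ into $T$, with the placement $y$. By items 1--3 of Theorem~\ref{thm:price},
\[
H(T;y)\le2\tau\log s+\sum_{i\in B}\|y_i-p\|+\sum_{i\in U\setminus B}\|y_i+p\|.
\]
The inequality $t\le(1+t^2)/2$ gives $\|y_i\mp p\|\le1\mp\tau\langle y_i,\xi\rangle+\tau^2/2$. The inner products $\langle y_i,\xi\rangle$ sum to $\Phi$ over $B$. They sum to $-\Phi$ over $U\setminus B$, since the $y_i$ sum to zero. Substituting these values proves the lemma.
\end{proof}

\section{One Matching for All Balanced Scopes}\label{sec:matching}

The vectors in the definition of the margin sit on the vertices of $G$, whereas Lemma~\ref{lem:matching} asks for vectors on the edges of an induced matching. We first move them onto all the edges, and then discard most of the edges.

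\subsection{Routing Vectors Through the Expander}

A \emph{flow} assigns vectors $w_{uv}=-w_{vu}\in\R^n$ to the two orientations of each edge $uv\in E$. Its \emph{divergence} at $u$ is $\sum_{v:uv\in E}w_{uv}$. The next lemma is the dual form of the Poincar\'e inequality for expanders, which is proved by decomposing a Euclidean metric into cuts as in \cite{LLR95}. What matters for us is that the constant does not depend on the dimension of the vectors.

\begin{lemma}\label{lem:flow}
Let $b_1,\ldots,b_n\in\R^n$ have norm at most one and sum zero. There is a flow with $\|w_{uv}\|\le1$ on every edge whose divergence at each vertex $u$ is $(h/2)b_u$.
\end{lemma}

\begin{proof}
We first show that for all $\phi_1,\ldots,\phi_n\in\R^n$,
\begin{equation}\label{eq:poincare}
\frac{h}{2n}\sum_{u=1}^n\sum_{v=1}^n\|\phi_u-\phi_v\|\le\sum_{uv\in E}\|\phi_u-\phi_v\|.
\end{equation}
If $\phi$ is the scalar indicator function of a set $B$, the left side is $h|B||\bar B|/n\le h\min(|B|,|\bar B|)$, and \eqref{eq:poincare} holds by expansion. Integrating over the level sets $\{u:\phi_u>t\}$ extends it to all real-valued $\phi$. For vector-valued $\phi$, apply the scalar case to $\langle g,\phi_u\rangle$ with $g$ a standard Gaussian vector, and take expectations using $\E|\langle g,x\rangle|=\sqrt{2/\pi}\,\|x\|$.

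The divergences of flows with $\|w_{uv}\|\le1$ form a compact convex subset of $(\R^n)^n$. Pairing a divergence with $\phi$ gives $\sum_{uv\in E}\langle w_{uv},\phi_u-\phi_v\rangle$. So the support function of this set at $\phi$ is the right side of \eqref{eq:poincare}. On the other hand, since $\sum_ub_u=0$,
\[
\frac h2\sum_u\langle b_u,\phi_u\rangle=\frac{h}{2n}\sum_{u,v}\langle b_u,\phi_u-\phi_v\rangle\le\frac{h}{2n}\sum_{u,v}\|\phi_u-\phi_v\|.
\]
By \eqref{eq:poincare}, no hyperplane separates $((h/2)b_u)_u$ from the set. Hence it belongs to the set.
\end{proof}

\subsection{Sampling the Matching}

Say that two distinct edges \emph{conflict} if they share a vertex or if some edge of $G$ joins them. An edge and the edges that conflict with it number at most $2\Delta-1+2(\Delta-1)^2\le2\Delta^2$.

\subsubsection*{Sampling process for $M$}
\begin{enumerate}
\item Mark each edge of $G$ independently with probability $1/(4\Delta^2)$.
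\item Let $M$ consist of the marked edges that conflict with no marked edge.
\end{enumerate}

The result is always an induced matching. By a union bound over the conflicting edges, each edge $e$ satisfies
\[
\pi_e:=\Pr[e\in M]\ge\pi:=\frac1{8\Delta^2}.
\]
Also $\E|M|\le|E|/(4\Delta^2)\le n/24$. By Markov's inequality,
\begin{equation}\label{eq:small}
\Pr\big[\,|M|>n/8\,\big]\le1/3.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:matching}]
Let $z_1,\ldots,z_n\in\R^n$ attain the margin, let $\bar z$ be their average, and put $b_i=(z_i-\bar z)/2$. These vectors have norm at most one and sum zero. For every set $A$,
\[
\sum_{i\in A}b_i=\frac12\sum_{i=1}^n\Big(\one_A(i)-\frac{|A|}n\Big)z_i.
\]
Take the flow $w$ of Lemma~\ref{lem:flow}. The edges inside a set cancel in the sum of its divergences. So the total flow out of $A\in\cA$ is
\[
F_A:=\sum_{\substack{uv\in E\\u\in A,\ v\notin A}}w_{uv}=\frac h2\sum_{i\in A}b_i,\qquad\text{and}\qquad\|F_A\|\ge\frac{h\gamma n}{4}.
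\]
Let $\xi_A=F_A/\|F_A\|$. To compensate for the unequal probabilities $\pi_e$, put $w'_{uv}=(\pi/\pi_{uv})w_{uv}$. This is again a flow with $\|w'_{uv}\|\le1$. For the random matching $M$, define
\[
Z_A=\sum_{\substack{uv\in M\\u\in A,\ v\notin A}}\langle\xi_A,w'_{uv}\rangle.
\]
Then $\E Z_A=\pi\|F_A\|\ge h\gamma n/(32\Delta^2)=2\beta n$.

Changing the mark of one edge changes the membership in $M$ of at most $2\Delta^2$ edges, and hence changes $Z_A$ by at most $2\Delta^2$. There are at most $\Delta n/2$ marks. McDiarmid's inequality and the hypothesis on $m$ give
\[
\Pr[Z_A\le\beta n]\le\exp\Big(-\frac{2\beta^2n^2}{(\Delta n/2)\cdot4\Delta^4}\Big)=\exp\Big(-\frac{\beta^2n}{\Delta^5}\Big)\le\frac1{2m}.
\]
By a union bound and \eqref{eq:small}, some outcome has $|M|\le n/8$ and $Z_A>\beta n$ for all $A\in\cA$. Fix it. Its vertex set $U$ has size at most $n/4$.

Finally, orient each edge $uv\in M$ arbitrarily, and set
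\[
y_u=\Big(w'_{uv},\sqrt{1-\|w'_{uv}\|^2}\Big)\in\R^{n+1},\qquad y_v=-y_u.
\]
These are unit vectors, and the first $n$ coordinates of $y_v$ are $w'_{vu}$. The edges of $M$ inside $A$ cancel in $\sum_{i\in A\cap U}y_i$. So the inner product of this sum with the unit vector $(\xi_A,0)$ is $Z_A$, which exceeds $\beta n$.
\end{proof}

\section{Large Margin of Structured Families}\label{sec:margin}

In this section $\cA$ is a nonempty family of balanced subsets of $[n]$.

\subsection{Bounded VC Dimension}

We show that every member of $\cA$ is correlated with one of a few representatives, and give each representative its own coordinate. The number of representatives is bounded by Dudley's sampling argument \cite{Dud78}.

\begin{lemma}\label{lem:vc}
If $\cA$ has VC dimension at most $d\ge1$, then $\gamma(\cA)\ge5^{-d}/128$.
\end{lemma}

\begin{proof}
Write $\cov(A,B)=|A\cap B|/n-|A||B|/n^2$. Choose a maximal subfamily $B_1,\ldots,B_K$ of $\cA$ such that $|\cov(B_j,B_{j'})|\le1/48$ whenever $j\ne j'$. Every $A\in\cA$ has $|\cov(A,B_j)|>1/48$ for some $j$. This follows from maximality if $A$ is not in the subfamily, and from $\cov(A,A)\ge3/16$ if it is.

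Put $z_i=K^{-1/2}(\one_{B_1}(i),\ldots,\one_{B_K}(i))$, so that $\|z_i\|\le1$. The $j$th coordinate of $\sum_i(\one_A(i)-|A|/n)z_i$ is $n\cov(A,B_j)/\sqrt K$. Hence $\gamma(\cA)\ge1/(48\sqrt K)$.

It remains to bound $K$. Let $j\ne j'$, and let $\alpha,\alpha'\in[1/4,3/4]$ be the densities of $B_j$ and $B_{j'}$. Their indicator functions agree at a uniformly random point with probability
\[
\frac12+2\Big(\alpha-\frac12\Big)\Big(\alpha'-\frac12\Big)+2\cov(B_j,B_{j'})\le\frac12+\frac18+\frac1{24}=\frac23.
\]
Sample $8d$ points independently. The expected number of ordered pairs $(j,j')$, including those with $j=j'$, for which $B_j$ and $B_{j'}$ agree on the whole sample is at most $K+K^2(2/3)^{8d}$. By the Sauer--Shelah lemma there are at most $(8e)^d$ distinct traces on the sample. So by Cauchy--Schwarz there are always at least $K^2(8e)^{-d}$ such pairs. Since $8e(2/3)^8<0.85$, we obtain
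\[
\frac1K\ge(8e)^{-d}-(2/3)^{8d}\ge0.15\,(8e)^{-d}.
\]
Thus $K\le7\cdot25^d$, and the lemma follows from $48\sqrt7<128$.
\end{proof}

\subsection{Unions of Intervals}

Unions of $k$ intervals have VC dimension up to $2k$, but their margin is much larger than Lemma~\ref{lem:vc} would suggest.

\begin{lemma}\label{lem:intervals}
If in some order of $[n]$ every member of $\cA$ is a union of at most $k$ intervals, then $\gamma(\cA)\ge1/(23\sqrt k)$.
\end{lemma}

\begin{proof}
Suppose first that $4k\le n$. Cut the order into $4k$ consecutive blocks $I_1,\ldots,I_{4k}$, each of size at least $n/(8k)$. Let $z_i$ be the $j$th standard basis vector for $i\in I_j$. The $j$th coordinate of $\sum_i(\one_A(i)-|A|/n)z_i$ is $|A\cap I_j|-|A||I_j|/n$.

A set $A\in\cA$ splits at most $2k$ blocks. Each of the other blocks lies inside or outside $A$. Since $A$ is balanced, its coordinate has absolute value at least $|I_j|/4\ge n/(32k)$. There are at least $2k$ such blocks, so the norm is at least $\sqrt{2k}\cdot n/(32k)\ge n/(23\sqrt k)$.

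If $4k>n$, take the $z_i$ orthonormal. The norm is then at least $\sqrt{3n}/4\ge n/(23\sqrt k)$.
\end{proof}

\begin{remark}\label{rem:limit}
Some families have too small a margin for Theorem~\ref{thm:margin} to say anything. Identify $[n]$ with $\F_2^r$, and take the $n-1$ hyperplanes through the origin. The vectors $\one_A-1/2$ are orthogonal and have squared norm $n/4$. So for any $z_i$ in the unit ball, the squared norms in Definition~\ref{def:margin} sum to at most $n^2/4$, and the margin is at most $1/(2\sqrt{n-1})$. This family has VC dimension at most $\log n$. Hence the constant $1/5$ in Theorem~\ref{thm:vc} cannot be raised to $1$ merely by improving Lemma~\ref{lem:vc}.
\end{remark}

\section{Lower Bounds for the Determinant and the Permanent}\label{sec:final}

Given a multilinear circuit for $\det_n$ or $\per_n$, replace each off-diagonal variable by the corresponding entry of $M_G$, and intersect each scope with the diagonal. The result is a multilinear circuit of the same size for $\Det_G$ or $\Per_G$. Neither the VC dimension nor the number of intervals in a scope increases. So it suffices to treat $\Det_G$ and $\Per_G$. For these two polynomials the proofs below use the hypotheses only for the balanced scopes. Let $s$, $m$ and $\gamma$ be as in Theorem~\ref{thm:margin}.

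\begin{proof}[Proof of Theorem~\ref{thm:vc}]
Lemma~\ref{lem:vc} gives $\gamma\ge5^{-d}/128$. Since $25^d\le n^{0.93}$, we have $\gamma^2n=\Omega(n^{0.07})$. The Sauer--Shelah lemma gives $\log(2m)=O(d\log n)=O(\log^2n)$. For large $n$ the second alternative of Theorem~\ref{thm:margin} is therefore false, and $\log s\ge c\gamma n=\Omega(n/5^d)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:hereditary}]
Every set system is a subfamily of a power set. So $\mathcal C$ omits the power set of some finite set, and being hereditary it has bounded VC dimension. Apply Theorem~\ref{thm:vc} with constant $d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intervals}]
Lemma~\ref{lem:intervals} gives $\gamma^2\ge1/(529k)$. The first bound follows from the last assertion of Theorem~\ref{thm:margin}. If $k\le\sqrt n/\log n$, then $\gamma^2n/\sqrt{\log n}=\Omega(k\log^{3/2}n)$. But $m\le(n+1)^{2k}$, so $\log(2m)=O(k\log n)$. For large $n$ the second alternative is again false, and $\log s\ge c\gamma n=\Omega(n/\sqrt k)$.
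\end{proof}

\begin{remark}
A union of $t$ families, each of margin at least $\gamma$, has margin at least $\gamma/\sqrt t$: concatenate the vectors and divide by $\sqrt t$. So if each scope is a union of at most $k$ intervals in one of $t$ orders, the size is $2^{\Omega(n/(kt\sqrt{\log n}))}$.
\end{remark}

\subsection{Parity Branching Programs and Non-Commutative Circuits}

A read-once parity branching program is an acyclic graph with a source and a sink, whose edges are labelled by constants or literals, and in which no source--sink path reads a variable twice. It accepts when the number of source--sink paths consistent with the input is odd. Its size is its number of edges. We may assume that every node lies on a source--sink path. The \emph{read set} of a node or an edge consists of the variables on the paths from the source up to and including it.

\begin{corollary}
Consider a read-once parity branching program for the polynomial-time computable function $x\mapsto\Det_G(x)\bmod2$ on $\{0,1\}^n$. If its read sets have VC dimension at most $d$, where $1\le d\le\frac15\log n$, then its size is $2^{\Omega(n/5^d)}$. If they are unions of at most $k$ intervals in some order, then its size is $2^{\Omega(n/(k\sqrt{\log n}))}$.
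\end{corollary}

\begin{proof}
As in \cite{Vol26}, replace $\neg x_i$ by $1+x_i$ and evaluate the program node by node over $\F_2$. Give the product gate for an edge the read set of that edge as its scope, and give the sum gates for a node the read set of that node. The remaining gates have scopes of size at most one, which are not balanced. We obtain a multilinear circuit whose size is linear in that of the program. Its output is multilinear and agrees with $\Det_G$ on $\F_2^n$, so it equals $\Det_G$. Apply Theorems~\ref{thm:vc} and~\ref{thm:intervals}.
\end{proof}

\begin{corollary}
Choose any order of the variables, and write each monomial of $\Det_G$ in increasing order. The resulting non-commutative polynomial requires circuits of size $2^{\Omega(n)}$.
\end{corollary}

\begin{proof}
We use the ordering argument of \cite{HWY11}. Rename the variables so that the order is $x_1,\ldots,x_n$. For a gate $v$ of a non-commutative circuit of size $s$, let $c_v$ be its constant term. Let $f_{v,i,j}$ be the commutative image of the part of $f_v$ whose words are strictly increasing, begin with $x_i$, and end with $x_j$. These polynomials add at sum gates. At a product gate $v=u\times u'$,
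\[
f_{v,i,j}=c_u f_{u',i,j}+f_{u,i,j}c_{u'}+\sum_{i\le a<b\le j}f_{u,i,a}f_{u',b,j}.
\]
Give the gates that compute $f_{v,i,j}$ the scope $\{i,\ldots,j\}$, and give constants the empty scope. Summing all the parts of the output gives a multilinear circuit for $\Det_G$ of size $O(sn^4)$ with interval scopes. Apply Theorem~\ref{thm:intervals} with $k=1$.
\end{proof}

\subsection{Unrestricted Circuits}

With no assumption on the scopes, Theorem~\ref{thm:margin} says that the scopes of a small circuit must sample every set almost as well as random sets do.

\begin{corollary}\label{cor:sampler}
Every multilinear circuit of size $s$ for $\Det_G$ or $\Per_G$ has a probability distribution $\mu$ on its balanced scopes such that, for every $B\subseteq[n]$,
\[
\E_{A\sim\mu}\Big(|A\cap B|-\frac{|A||B|}{n}\Big)^2=O\big(n\sqrt{\log n}\,\log s\big).
\]
\end{corollary}

\begin{proof}
Let $v_A$ be the vector with entries $\one_A(i)-|A|/n$. Let $Q$ range over the positive semidefinite $n\times n$ matrices with diagonal entries at most one. These form a compact convex set, and they are exactly the Gram matrices of $n$ vectors in the unit ball. By the minimax theorem,
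\[
\gamma^2n^2=\max_Q\min_Av_A^{\mathsf T}Qv_A=\min_\mu\max_Q\E_{A\sim\mu}\,v_A^{\mathsf T}Qv_A.
\]
Take an optimal $\mu$ and $Q=\one_B\one_B^{\mathsf T}$. The expectation in the statement is then at most $\gamma^2n^2$, and Theorem~\ref{thm:margin} bounds this by $c^{-1}n\sqrt{\log n}\log(2s)$.
\end{proof}

For any distribution on balanced sets, a uniformly random $B$ makes this expectation at least $3n/64$ on average. So the scopes of a polynomial-size circuit would have to be within a factor $O(\log^{3/2}n)$ of the best possible.

\section{Open Problems}\label{sec:open}

\begin{itemize}
\item The main problem is still to prove an exponential lower bound with no assumption on the scopes. By Remark~\ref{rem:limit}, our argument does not even cover all circuits with $O(n)$ distinct balanced scopes. Does a polynomial bound on the number of distinct scopes force exponential size for the permanent?

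\item For branching programs, \cite{CKSS26,FLSY26,ZRL26} allow a sum over exponentially many orders. For circuits with interval scopes, our bound is exponential only up to $n^{1-\epsilon}$ orders. Can this limit be removed?

\item For $k$ intervals, the exponent that we obtain drops from $n/\sqrt k$ to $n/(k\sqrt{\log n})$ when $k$ is around $\sqrt n$. The loss comes from the term $\delta(Y)\log m$, which pays for the choice of scope. A bound $2^{\Omega(n/\sqrt k)}$ for $\Det_G$ and all $k$ would give $2^{\Omega(\sqrt n)}$ for unrestricted multilinear circuits. How far does it remain true?
\end{itemize}

\end{document}
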